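\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Ergodic averages along sums of proper divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Birkhoff's ergodic theorem holds along the sums of proper divisors $s(n)=\sigma(n)-n$ for all functions in $L^r$, $r>1$. Along $\sigma(n)$ and along Euler's function $\varphi(n)$ it fails, already for indicator functions. More generally, a nonzero integer combination $an+b\varphi(n)+c\sigma(n)$ is good for the pointwise ergodic theorem exactly when $a\neq0$. The main step is a maximal inequality for averages whose major arc coefficients change with the scale.
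\end{abstract}

\maketitle

\section{Introduction}
Much of pointwise ergodic theory is concerned with averages along sequences of integers. Let $T$ be an invertible measure preserving transformation of a probability space $(X,\mu)$. To a sequence $u:\N\to\Z$ one associates the operators
\begin{align}\label{avg}
A_Nf(x)=\frac1N\sum_{n\le N}f(T^{u(n)}x).
\end{align}
The problem of deciding for which arithmetic sequences these converge almost everywhere goes back to Bellow and Furstenberg. Convergence for $f\in L^r$, $r>1$, was established by Bourgain \cite{Bou2} for polynomials, and by Bourgain \cite{Bou1} and Wierdl \cite{Wi} for the primes.

The classical arithmetic functions have entered this subject in two ways. Cuny and Weber \cite{CW} used them as weights and obtained pointwise theorems for many of them, including Euler's function $\varphi$ and the sum of divisors $\sigma$. As times $u(n)$, they have mainly been studied when they grow slowly. For the number of prime factors $\Omega(n)$, Bergelson and Richter \cite{BR} proved convergence for continuous functions on uniquely ergodic systems, while Loyd \cite{Lo} showed that the almost everywhere theorem fails. See \cite{LM,BRR} for extensions. For $\varphi$, $\sigma$ and the sum of proper divisors $s(n)=\sigma(n)-n$, the available results concern exponential sums and equidistribution, as in \cite{BS,DK}. In particular, Lebowitz-Lockard, Pollack and Singha Roy \cite{LPS} showed that the values of $s$ at composite $n\le N$ are equidistributed modulo primes up to any fixed power of $\log N$. To our knowledge, the almost everywhere behavior of \eqref{avg} had not been determined for any of these three functions, even for bounded $f$.

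We determine it for all the sequences
\begin{align}\label{defu}
u(n)=an+b\varphi(n)+c\sigma(n),\qquad (a,b,c)\in\Z^3\setminus\{0\}.
\end{align}

\begin{theorem}\label{main1}
Let $u$ be given by \eqref{defu} with $a\ne0$, and let $1<r\le\infty$. There is a constant $C$, depending only on $a,b,c$ and $r$, such that for every system $(X,\mu,T)$ and every $f\in L^r(X)$,
$$\big\|\sup_{N\ge1}|A_Nf|\big\|_{L^r(X)}\le C\|f\|_{L^r(X)}.$$
Moreover, $A_Nf$ converges almost everywhere to the conditional expectation of $f$ with respect to the $T^a$-invariant sets.
\end{theorem}

\begin{theorem}\label{main2}
Let $u$ be given by \eqref{defu} with $a=0$, and let $T$ be ergodic on a nonatomic standard probability space. For every $\eta>0$ there is a set $F$ with $\mu(F)<\eta$ such that almost everywhere
$$\limsup_{N\to\infty}A_N\mathbf 1_F=1,\qquad \liminf_{N\to\infty}A_N\mathbf 1_F=0.$$
\end{theorem}

Thus Birkhoff's theorem holds for $r>1$, with the usual limit, along $s(n)$ and $n-\varphi(n)$. On the other hand, $\sigma(n)$ and $\varphi(n)$ have the strong sweeping out property of \cite{ABJ}. Erd\H os, Granville, Pomerance and Spiro \cite{EGPS} conjectured that $s^{-1}(\mathcal A)$ has density zero whenever $\mathcal A$ does. Theorem \ref{main1} does not imply this conjecture, but it gives a generic counterpart: if $\mathcal A$ is a stationary random subset of $\Z$, then almost surely $s^{-1}(\mathcal A)$ has the same density as $\mathcal A$.

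The proof of Theorem \ref{main1} uses the circle method. For polynomials and primes, the multiplier on a major arc is a fixed complete exponential sum times an oscillatory integral. Here we have no such formula, because the chance that $q$ divides $\sigma(n)$ depends on $N$, and the size of $\sigma(n)/n$ depends on the residue class of $n$. We therefore do not evaluate the major arc contribution. Instead we bound its kernel pointwise, one denominator $q$ at a time.

To do so we let several prime factors of $n$ vary independently, as is done for residue classes in \cite{LPS}. The function $u$ is linear in each of these primes, a standard tool in the study of $s$, see \cite{Po}. Averaging in the largest prime produces a product of two Ramanujan sums, and averaging in the others shows that this product is usually small. The total saving is almost a full power of $q$.

With this saving we can follow an argument that Cladek, Durcik, Krause and Madrid \cite{CDKM} used for directional averages along the primes. Each denominator is controlled by Hardy-Littlewood maximal functions on progressions, as in Wierdl \cite{Wi}, and decay in $\ell^2$ then comes from Cauchy-Schwarz in $q$. This argument tolerates coefficients that vary with $N$. Theorem \ref{main2} rests on the fact that any fixed integer divides almost all values of $\varphi$ and $\sigma$. Its proof adapts Rudin's construction \cite{Ru} for Riemann sums.

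The proof of Theorem \ref{main1} applies unchanged if $\varphi$ and $\sigma$ are replaced by integer-valued multiplicative functions of size $O(n\log 2n)$ with the same values at the primes. Examples are Dedekind's function and the unitary analogues of $\varphi$ and $\sigma$. We do not know whether convergence holds for $f\in L^1$, and we do not address variational estimates.

\section{Proof of Theorem \ref{main1}}
We use the following notation. We put $e(t)=e^{2\pi it}$ and write $\|t\|$ for the distance from $t$ to $\Z$. The letter $p$ always denotes a prime, $\tau$ is the divisor function, and $\E$ is an average over a finite set. For $f$ on $\Z$ we set $\widehat f(\alpha)=\sum_xf(x)e(-\alpha x)$. The Ramanujan sum
$$c_q(x)=\sum_{k\bmod q,\ (k,q)=1}e(kx/q)$$
satisfies $|c_q(x)|\le(x,q)$. For $t=(t_1,\dots,t_j)$ and $S\subseteq\{1,\dots,j\}$ we write $t_S=\prod_{i\in S}t_i$. Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $a,b,c$ and on the parameters fixed below, but never on $N$ or $q$.

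It is enough to treat $1<r<2$, since the other cases follow by interpolation with $L^\infty$. Fix $1<r_0<r_1<r$. Let $0<\epsilon<1/10$ be small in terms of these exponents, so that in particular $r(1-4\epsilon)>1$. Set $j=\lceil20/\epsilon\rceil+2$. We assume that $N\ge N_0$, where $N_0$ is chosen after all other parameters, and we put
$$L=\log N,\qquad y_1=\exp(L^\epsilon),\qquad y_2=\exp(L^{1-2\epsilon}),\qquad y_3=\exp(L^{1-\epsilon}).$$

We begin by arranging most integers up to $N$ into product sets. A \emph{cell} is an interval $((1+L^{-2})^i,(1+L^{-2})^{i+1}]$ with $i\ge0$. It is \emph{medium} if it lies in $(y_1,y_2]$ and \emph{large} if it lies in $(y_3,\infty)$. An integer $n$ is \emph{regular} if
\begin{itemize}
\item[(i)] no medium or large cell contains two prime factors of $n$, counted with multiplicity;
\item[(ii)] at least $j$ medium cells and at least one large cell contain a prime factor of $n$.
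\end{itemize}
Write a regular integer as $n=mp_0p_1\cdots p_j$, where $p_0$ is its largest prime factor and $p_1<\dots<p_j$ are its $j$ smallest prime factors in medium cells. Let $I_i$ be the cell containing $p_i$. The \emph{box} of $n$ is the set
$$B=\{mp_0'p_1'\cdots p_j' : p_i'\in I_i\text{ prime}\}.$$
By (i), $m$ has no prime factor in $I_0,\dots,I_j$. Hence all elements of $B$ are regular and have the same $m$ and the same cells, and the boxes partition the regular integers. From now on we only consider boxes contained in $[1,N]$, and we let $G_N$ be their union.

\begin{lemma}\label{lem:exc}
We have $N-|G_N|\lesssim NL^{-1+4\epsilon}$.
\end{lemma}

\begin{proof}
A regular $n\le N$ outside $G_N$ exceeds $N(1+L^{-2})^{-j-1}$, so there are $O(NL^{-2})$ of these. The number of $n\le N$ violating (i) is at most
$$\sum_{y_1<p\le N}\ \sum_{p\le p'\le(1+L^{-2})p}\frac N{pp'}\lesssim N(L^{-2}\log L+y_1^{-1}).$$
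An integer with no prime factor in a large cell has no prime factor above $2y_3$. By \cite[Chapter III.5]{Te}, there are $O(N\exp(-L/(2\log 2y_3)))$ such integers up to $N$.

Finally, let $k(n)$ be the number of distinct prime factors of $n$ in medium cells. Every multiplicative function $0\le g\le1$ satisfies
$$\sum_{n\le N}g(n)\lesssim N\exp\Big(\sum_{p\le N}\frac{g(p)-1}p\Big),$$
see \cite[Chapter III.3]{Te}. The reciprocals of the primes in medium cells sum to $(1-3\epsilon)\log L+O(1)$. Taking $g(n)=\epsilon^{k(n)}$, we find that $k(n)<j$ for $O(\epsilon^{-j}NL^{-(1-\epsilon)(1-3\epsilon)})$ integers $n\le N$.
\end{proof}

On a box, $u$ is a polynomial in the varying primes. Put $u_0(n)=an$, $u_{-1}=b\varphi$ and $u_1=c\sigma$. With $h$ running over $\{-1,0,1\}$, define
$$V_m(t)=\sum_hu_h(m)\prod_{i=1}^j(t_i+h),\qquad W_m(t)=\sum_hh\,u_h(m)\prod_{i=1}^j(t_i+h).$$
For $n=mp_0\cdots p_j\in B$ and $\mathbf p=(p_1,\dots,p_j)$, multiplicativity gives
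\begin{align}\label{linear}
u(n)=p_0V_m(\mathbf p)+W_m(\mathbf p).
\end{align}
Expand $V_m(t)=\sum_SV_{m,S}t_S$. The coefficients are integers of size $O(mL)$, and those with $|S|=j$, $j-1$, $j-2$ are respectively
\begin{align}\label{coeffs}
am+u_1(m)+u_{-1}(m),\qquad u_1(m)-u_{-1}(m),\qquad u_1(m)+u_{-1}(m).
\end{align}
Let $P_i$ be the right endpoint of $I_i$, and set
$$R_B=\max_{S\subseteq\{1,\dots,j\}}|V_{m,S}|P_S.$$
This quantity does not depend on $I_0$. By \eqref{coeffs} we have $R_B\ge1$ and $|u_{\pm1}(m)|\le R_B$. Therefore, on $I_1\times\dots\times I_j$,
\begin{align}\label{sizes}
|V_m|\lesssim R_B,\qquad |\partial_iV_m|\lesssim R_B/P_i,\qquad |W_m|\le2(y_2+1)^jR_B\le P_0^{1/2}R_B.
\end{align}

Next we decompose the measures
$$\nu_N=\frac1N\sum_{n\le N}\delta_{u(n)},\qquad \nu_B=\frac1N\sum_{n\in B}\delta_{u(n)},\qquad \nu_N'=\sum_B\nu_B.$$
Fix a Schwartz function $\psi$ on $\R$ whose Fourier transform $\widehat\psi$ takes values in $[0,1]$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\psi_H(x)=H^{-1}\psi(x/H)$. Given a parameter $D\ge1$, we put $H_B=L^{-D}P_0R_B$ and define functions on $\Z$ by
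$$K_{N,q}=\sum_B\nu_B*(c_q\psi_{H_B})\quad\text{for }q\le L^D,\qquad K_{N,q}=0\quad\text{for }q>L^D.$$
By Poisson summation, for $q\le L^D$,
\begin{align}\label{Khat}
\widehat{K_{N,q}}(\alpha)=\sum_B\widehat{\nu_B}(\alpha)\sum_{k\in\Z,\ (k,q)=1}\widehat\psi\big(H_B(\alpha-k/q)\big).
\end{align}
Since $N$ is large, we also have
\begin{align}\label{Hlarge}
H_B\ge L^{-D}y_3\ge20L^{2D}.
\end{align}

The theorem will follow from two estimates. The first says that the kernels $K_{N,q}$ capture $\nu_N'$ up to a small multiplier.

\begin{lemma}\label{lem:minor}
For every $D_0\ge1$ there is $D\ge1$ such that
$$\sup_{\alpha\in\T}\Big|\widehat{\nu_N'}(\alpha)-\sum_q\widehat{K_{N,q}}(\alpha)\Big|\lesssim L^{-D_0}.$$
\end{lemma}

The second compares these kernels with the maximal functions
$$\mathcal M_lf(x)=\sup_{k\ge0}\frac1{2k+1}\sum_{|y|\le k}|f(x-ly)|.$$

\begin{lemma}\label{lem:major}
For each fixed $D\ge1$, all $q\ge1$ and all bounded $f$ on $\Z$,
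$$K_q^*f:=\sup_{N\ge N_0}|K_{N,q}*f|\lesssim q^{-1+3\epsilon}\sum_{l\mid q}\mathcal M_lf.$$
\end{lemma}

Each estimate uses one auxiliary fact. Lemma \ref{lem:minor} needs a multilinear form of a lemma of Vinogradov, compare \cite[Lemma 3.2]{GT}. We prove it in Appendix \ref{app:rec}.

\begin{lemma}\label{lem:rec}
For all $k\in\N$ and $C_0\ge1$ there is $C$ with the following property. Let $L\ge2$, let $P_1,\dots,P_k\ge L^C$ and let $0<\theta\le L^{-C}$. Suppose that the real polynomial $G(t)=\sum_{S\subseteq\{1,\dots,k\}}\gamma_St_S$ satisfies $\|G(t)\|\le\theta$ for at least $L^{-C_0}P_1\cdots P_k$ integer points $t\in\prod_i[1,P_i]$. Then there is an integer $1\le d\le L^C$ such that $\|d\gamma_S\|\le L^C\theta/P_S$ for all $S$.
\end{lemma}

Lemma \ref{lem:major} needs the following non-concentration estimate, which dictates our choice of $j$. We prove it in Appendix \ref{app:dens}.

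\begin{lemma}\label{lem:dens}
If $t$ is uniformly distributed on $(\Z/q\Z)^j$, then the triple
$$\Big(\prod_{i=1}^j(t_i-1),\ \prod_{i=1}^jt_i,\ \prod_{i=1}^j(t_i+1)\Big)$$
takes each value in $(\Z/q\Z)^3$ with probability $O(q^{-3+\epsilon})$.
\end{lemma}

\subsection{Minor arcs: proof of Lemma \ref{lem:minor}}
In this subsection the exponents in $L^{O(1)}$ depend only on $D_0$ and $j$, and not on $D$.

We recall Vinogradov's estimate, see \cite[Chapter 25]{Da}. If $I\subseteq[1,P]$ is an interval and $|\xi-k/d|\le d^{-2}$ with $(k,d)=1$ and $d\le P$, then
$$\Big|\sum_{p\in I}e(\xi p)\Big|\lesssim\big(Pd^{-1/2}+P^{4/5}+P^{1/2}d^{1/2}\big)(\log P)^4.$$
Suppose that $y_3\le P\le2N$ and that the left-hand side is at least $PL^{-O(1)}$. Combining this estimate with Dirichlet's approximation theorem, we get $\|d\xi\|\le L^{O(1)}/P$ for some $1\le d\le L^{O(1)}$.

Fix $\alpha$. By \eqref{Khat}, the quantity to be estimated is $\sum_B\widehat{\nu_B}(\alpha)(1-\chi_B)$, where
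$$\chi_B=\sum_{q\le L^D}\ \sum_{(k,q)=1}\widehat\psi\big(H_B(\alpha-k/q)\big).$$
By \eqref{Hlarge} at most one term of this sum is nonzero, so $0\le\chi_B\le1$. Call $B$ \emph{resonant} if $|\E_{n\in B}\,e(\alpha u(n))|\ge L^{-D_0}$. The other boxes contribute at most $L^{-D_0}$ in total.

Let $B$ be resonant. By \eqref{linear}, a proportion at least $L^{-D_0}/2$ of the tuples $\mathbf p$ satisfy
$$\big|\E_{p_0\in I_0}\,e(\alpha V_m(\mathbf p)p_0)\big|\ge L^{-D_0}/2.$$
Since $\log P_i\ge L^\epsilon$, the prime number theorem shows that $I_i$ contains $\gtrsim P_iL^{-3}$ primes. Vinogradov's estimate and the pigeonhole principle now give a single $d\le L^{O(1)}$ such that $\|d\alpha V_m(\mathbf p)\|\le L^{O(1)}/P_0$ for at least $L^{-O(1)}P_1\cdots P_j$ tuples. By Lemma \ref{lem:rec} there is $1\le d_B\le L^{O(1)}$ with
\begin{align}\label{res}
\|d_B\alpha V_{m,S}\|\le\frac{L^{O(1)}}{P_0P_S}\qquad\text{for all }S.
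\end{align}
By \eqref{coeffs}, $am$ is the difference of two of these coefficients. Hence
\begin{align}\label{resm}
\|d_B\,a\alpha m\|\le L^{O(1)}/y_3.
\end{align}

For each of the $O(L)$ powers of two $1\le M\le2N$, let $\mathcal S_M$ be the set of $m\in(M/2,M]$ that belong to a resonant box. Suppose first that $|\mathcal S_M|\le ML^{-D_0-1}$. Each $m\in\mathcal S_M$ has at most $2N/M$ multiples up to $N$, so the corresponding boxes contain at most $2NL^{-D_0-1}$ integers. All such $M$ together contribute $O(L^{-D_0})$.

Now suppose that $|\mathcal S_M|>ML^{-D_0-1}$. We claim that
\begin{align}\label{near}
\alpha=k/q+\beta,\qquad (k,q)=1,\qquad q\le L^{O(1)},\qquad|\beta|\le\frac{L^{O(1)}}{y_3M}.
\end{align}
If $M$ exceeds a suitable power of $L$, we pigeonhole $d_B$ in \eqref{resm} and apply Lemma \ref{lem:rec} in the single variable $m$. For smaller $M$, one instance of \eqref{resm} suffices. In both cases we use $a\ne0$.

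Let $B$ be any resonant box with $m\in\mathcal S_M$. The real number $qd_B\beta V_{m,S}$ is congruent to $qd_B\alpha V_{m,S}$ modulo $1$, and by \eqref{near} its absolute value is at most $L^{O(1)}/y_3<1/2$. Thus \eqref{res} gives $|\beta V_{m,S}|\le L^{O(1)}/(P_0P_S)$ for all $S$, that is,
$$|\beta|P_0R_B\le L^{O(1)}.$$
If $D$ is large enough, it follows that $q\le L^D$ and $|\beta|H_B\le1$. Then $\chi_B=1$, so these boxes contribute nothing. This proves Lemma \ref{lem:minor}.

\subsection{Major arcs: proof of Lemma \ref{lem:major}}
We first bound the local average
$$\mathfrak S_q(x,m)=\E_{t_0,\dots,t_j\in(\Z/q\Z)^\times}\ c_q\big(x-t_0V_m(t)-W_m(t)\big),$$
where $t=(t_1,\dots,t_j)$. Expanding the Ramanujan sum gives the identity
$$\E_{t_0\in(\Z/q\Z)^\times}\ c_q(y-t_0v)=\frac{c_q(v)c_q(y)}{\varphi(q)}.$$
We apply it, take absolute values, and extend $t_1,\dots,t_j$ to all residues. Lemma \ref{lem:dens} then yields
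$$|\mathfrak S_q(x,m)|\lesssim q^{-1+\epsilon}\Big(\frac q{\varphi(q)}\Big)^{j+1}\E_{z\in(\Z/q\Z)^3}\Big(\sum_hu_h(m)z_h,\,q\Big)\Big(x-\sum_hh\,u_h(m)z_h,\,q\Big).$$
If $\xi$ is uniformly distributed on a coset $y+k\Z/q\Z$ with $k\mid q$, then
$$\E\,(\xi,q)\le\sum_{l\mid q}l\,\mathbb P(l\mid\xi)=\sum_{l\mid q,\ (k,l)\mid y}(k,l)\le\tau(q)\,(y,k).$$
So the average of the first greatest common divisor over $z_0$ is at most $\tau(q)(am,q)$. The second does not involve $z_0$, and its average over $z_{\pm1}$ is at most $\tau(q)(x,q)$. By the divisor bound,
\begin{align}\label{local}
|\mathfrak S_q(x,m)|\lesssim q^{-1+2\epsilon}(m,q)(x,q).
\end{align}

Next we pass from residues to primes. Let $q\le L^D$ and put
$$\omega_H(x)=H^{-1}(1+|x|/H)^{-2}.$$
Cut each cell of a box $B$ into $\lceil L^{3D}\rceil$ equal intervals. This splits $B$ into smaller product sets $B'$. By \eqref{linear} and \eqref{sizes}, $u$ varies by $O(L^{-2D}H_B)$ on each $B'$. Hence, for $n,n^*\in B'$,
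$$\psi_{H_B}(x-u(n))=\psi_{H_B}(x-u(n^*))+O\big(L^{-2D}\omega_{H_B}(x-u(n))\big),$$
and $\omega_{H_B}(x-u(n))\sim\omega_{H_B}(x-u(n^*))$.

The Siegel-Walfisz theorem \cite[Chapter 22]{Da} applies to the short intervals, because $\log P_i\ge L^\epsilon$. It shows that each reduced class modulo $q$ contains a proportion $(1+O(L^{-2D}))/\varphi(q)$ of the primes in each of them. Since $|c_q|\le q$ and $qL^{-2D}\le q^{-1}$, we get
$$\E_{n\in B'}\,c_q(x-u(n))=\mathfrak S_q(x,m)+O(q^{-1}).$$
We combine these two approximations with \eqref{local} and sum over all $B'$. The result is
\begin{align}\label{Kbound}
|K_{N,q}(x)|\lesssim q^{-1+2\epsilon}(x,q)\,\frac1N\sum_B\sum_{n\in B}(m,q)\,\omega_{H_B}(x-u(n)).
\end{align}

It remains to dominate the last sum by bumps centered at the origin. We group its terms according to $n'=n/p_0$ and the power of two $P$ with $P/2<p_0\le P$. The integer $n'$ determines $m$ and $\mathbf p$, and hence also $v=V_m(\mathbf p)$ and $R=R_B$. Within a group we have $H_B\sim H:=L^{-D}PR$, and $|W_m(\mathbf p)|\le H$ by \eqref{sizes}. Thus
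$$\omega_{H_B}(x-u(n))\sim\omega_H(x-vp_0).$$
We claim that, with $\rho=\max(H,|v|P)$,
\begin{align}\label{bump}
\sum_{P/2<p\le P}\omega_H(x-vp)\lesssim\frac P{\log P}\,\omega_\rho(x).
\end{align}
If $|v|P\le H$ or $|x|\ge2\rho$, then each term is $O(\omega_\rho(x))$. Otherwise we cover the range of $p$ by intervals of length $H/|v|$. By \eqref{sizes} this length is $\gtrsim PL^{-D}\ge P^{1/2}$. The Brun-Titchmarsh inequality shows that each interval contains $O(H/(|v|\log P))$ primes. So the sum is $O(1/(|v|\log P))$, which again gives \eqref{bump}.

The total mass of the bumps produced by \eqref{bump} is
$$\frac1N\sum_{n'}(m,q)\sum_{y_3\le P\le2N/n'}\frac P{\log P}\lesssim\frac1N\sum_{n'}\ \sum_{N/n'<p\le2N/n'}(n'p,q),$$
where $n'$ runs over the values that occur. Each $p$ on the right exceeds all prime factors of $n'$, so the products $n'p$ are distinct integers up to $2N$. The right-hand side is therefore at most $N^{-1}\sum_{n\le2N}(n,q)\le2\tau(q)$.

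Finally we use $(x,q)\le\sum_{l\mid q}l\,\mathbf 1_{l\mid x}$ in \eqref{Kbound}. Every $\rho$ above is at least $q$, so for $l\mid q$,
$$\sum_{y\in\Z}l\,\omega_\rho(ly)|f(x-ly)|=\sum_{y\in\Z}\omega_{\rho/l}(y)|f(x-ly)|\lesssim\mathcal M_lf(x).$$
This proves Lemma \ref{lem:major}.

\subsection{The maximal inequality}
On each residue class modulo $l$, the operator $\mathcal M_l$ is the Hardy-Littlewood maximal function. Lemma \ref{lem:major} thus gives
\begin{align}\label{single}
\|K_q^*f\|_{\ell^t(\Z)}\lesssim q^{-1+4\epsilon}\|f\|_{\ell^t(\Z)},\qquad t\in\{r_0,2\}.
\end{align}
In particular, $\sum_{Q\le q<2Q}K_q^*$ has norm $O(Q^{4\epsilon})$ on $\ell^{r_0}(\Z)$.

On $\ell^2(\Z)$ we can do better. By \eqref{Khat} and \eqref{Hlarge}, for every $N$ the multiplier $\widehat{K_{N,q}}$ is supported in
$$\Gamma_q=\{\alpha\in\T:\|\alpha-k/q\|\le1/(10q^2)\text{ for some }k\text{ coprime to }q\}.$$
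Hence $K_q^*f=K_q^*f_q$, where $\widehat{f_q}=\mathbf 1_{\Gamma_q}\widehat f$. The sets $\Gamma_q$ with $Q\le q<2Q$ are disjoint. By \eqref{single}, Cauchy-Schwarz and Plancherel,
$$\Big\|\sum_{Q\le q<2Q}K_q^*f\Big\|_{\ell^2(\Z)}\lesssim Q^{-1+4\epsilon}\sum_{Q\le q<2Q}\|f_q\|_{\ell^2(\Z)}\lesssim Q^{-1/2+4\epsilon}\|f\|_{\ell^2(\Z)}.$$
If $\epsilon$ is small enough in terms of $r_0$ and $r_1$, Marcinkiewicz interpolation gives the bound $O(Q^{-\epsilon})$ on $\ell^{r_1}(\Z)$ and on $\ell^r(\Z)$. Summing over powers of two $Q$, we obtain
\begin{align}\label{allq}
\Big\|\sum_{q\ge1}K_q^*f\Big\|_{\ell^t(\Z)}\lesssim\|f\|_{\ell^t(\Z)},\qquad t\in\{r_1,r\}.
\end{align}

Now consider the remainder $E_N=\nu_N-\sum_qK_{N,q}$. Convolution with $\nu_N'-\sum_qK_{N,q}$ has norm $O(1)$ on $\ell^{r_1}(\Z)$ by \eqref{allq}, and norm $O(L^{-D_0})$ on $\ell^2(\Z)$ by Lemma \ref{lem:minor}. We choose $D_0$, in terms of $r$ and $r_1$ only, so that interpolation gives the norm $O(L^{-1})$ on $\ell^r(\Z)$. This choice fixes $D$. Together with Lemma \ref{lem:exc}, it gives
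\begin{align}\label{rem}
\|E_N*f\|_{\ell^r(\Z)}\lesssim(\log N)^{-1+4\epsilon}\|f\|_{\ell^r(\Z)}.
\end{align}

For $K\in\ell^1(\Z)$ write $K(T)f=\sum_yK(y)f\circ T^y$, so that $A_N=\nu_N(T)$. By Calder\'on's transference principle \cite{Ca}, the estimates \eqref{single}, \eqref{allq} and \eqref{rem} also hold for the corresponding operators on $X$. Let $\lambda>1$, and let $\mathcal N_\lambda$ be the set of integers $\lfloor\lambda^k\rfloor\ge N_0$. Since $r(1-4\epsilon)>1$, the estimate \eqref{rem} implies
\begin{align}\label{remsum}
\sum_{N\in\mathcal N_\lambda}\|E_N(T)f\|_{L^r(X)}^r\lesssim_\lambda\|f\|_{L^r(X)}^r.
\end{align}
By \eqref{allq} and \eqref{remsum}, the maximal function over $N\in\mathcal N_2$ is bounded on $L^r(X)$. We have $|A_Nf|\le2A_{N'}|f|$ whenever $N\le N'\le2N$, and each of the finitely many $A_N$ with $N<N_0$ is a contraction. The maximal inequality of Theorem \ref{main1} follows.

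\subsection{Pointwise convergence}
The primes in each of the classes $\pm1$ modulo $q$ have divergent sum of reciprocals. So all integers outside a set of density zero are divisible exactly once by some prime from each of these classes. Consequently, for every fixed $q$,
\begin{align}\label{div}
q\mid\varphi(n)\ \text{ and }\ q\mid\sigma(n)\qquad\text{for all $n$ outside a set of density zero.}
\end{align}

Let $\Pi_q$ be the orthogonal projection onto the span of the eigenfunctions of $T$ whose eigenvalues are primitive $q$-th roots of unity. We claim that for fixed $q$ and $f\in L^2(X)$,
\begin{align}\label{fixedq}
\lim_{N\to\infty}K_{N,q}(T)f=\mathbf 1_{q\mid a}\,\Pi_qf\qquad\text{almost everywhere.}
\end{align}
By \eqref{single}, it suffices to check this on a set with dense linear span. We take the functions $g-g\circ T^q$ with $g$ bounded, together with the eigenfunctions with eigenvalues $e(k/q)$.

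For the former, both sides of \eqref{fixedq} vanish, because the periodicity of $c_q$ gives
$$\|K_{N,q}-K_{N,q}(\cdot-q)\|_{\ell^1(\Z)}\lesssim q^2\max_BH_B^{-1}\to0.$$
An eigenfunction with eigenvalue $e(k/q)$ is multiplied by $\widehat{K_{N,q}}(-k/q)$. By \eqref{Khat} and \eqref{Hlarge}, this number is zero if $(k,q)>1$. If $(k,q)=1$, then by Lemma \ref{lem:exc} and \eqref{div} it equals, for large $N$,
$$\widehat{\nu_N'}(-k/q)=\frac1N\sum_{n\le N}e(kan/q)+o(1)=\mathbf 1_{q\mid a}+o(1).$$
This proves \eqref{fixedq}.

Let $f\ge0$ be bounded. By \eqref{allq}, the sum $\sum_q\sup_N|K_{N,q}(T)f|$ is finite almost everywhere, so we may sum \eqref{fixedq} over $q$. By \eqref{remsum}, $E_N(T)f\to0$ almost everywhere along $\mathcal N_\lambda$. Hence $A_Nf$ converges almost everywhere along $\mathcal N_\lambda$ to $\sum_{q\mid a}\Pi_qf$, which is the conditional expectation in Theorem \ref{main1}.

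Since $NA_Nf$ is nondecreasing in $N$, the upper and lower limits of the full sequence are within a factor $\lambda$ of this limit. Letting $\lambda\to1$ along a sequence gives convergence for bounded $f$. The maximal inequality extends it to $L^r(X)$, and Theorem \ref{main1} is proved.

\section{Proof of Theorem \ref{main2}}
Now $u=b\varphi+c\sigma$. For $p\nmid m$ we have
$$u(mp)=p\big(b\varphi(m)+c\sigma(m)\big)+c\sigma(m)-b\varphi(m),$$
and for each $m$ this vanishes for at most one $p$. Given $y$, all $n$ outside a set of density zero have the form $mp$ with $p>y$ and $p\nmid m$. At most $N/y$ integers $n\le N$ of this form are zeros of $u$. Hence the zeros of $u$ have density zero. Together with \eqref{div}, this shows that for every fixed $q$,
\begin{align}\label{mult}
u(n)\text{ is a nonzero multiple of $q$ for all $n$ outside a set of density zero.}
\end{align}
No other property of $u$ will be used.

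\begin{lemma}\label{lem:sweep}
For all $0<\delta<1$ and $N'\ge1$ there are a set $E\subseteq X$ with $\mu(E)\le\delta$ and a finite set $\mathcal N$ of integers larger than $N'$ such that $\max_{N\in\mathcal N}A_N\mathbf 1_E\ge1-\delta$ outside a set of measure at most $4\delta$.
\end{lemma}

\begin{proof}
Put $\rho=\delta/9$ and $M=\lceil1/\delta\rceil$. Choose a multiple $J$ of $M$ with $M(1-\rho)^{J/M}\le\delta$, and put $\kappa=\delta/(6J)$. We construct integers $N'<N_1<\dots<N_J$ and fractions $\alpha_i\in(0,1)$ with distinct prime denominators $q_i\ge1/\kappa$. They will have the property that, for each $i$, all but at most $\delta N_i$ of the integers $n\le N_i$ satisfy
\begin{align}\label{move}
\|\alpha_iu(n)\|>2\rho,\qquad\|\alpha_ku(n)\|\le\kappa\quad\text{for }k\ne i.
\end{align}

At step $i$, pick $0<\gamma<1$ such that $\gamma|u(n)|\le\kappa$ for all $n\le N_{i-1}$. For $i=1$ any such $\gamma<1$ will do. By \eqref{mult} we can choose $N_i$ so large that all but at most $\rho N_i$ of the $n\le N_i$ satisfy
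$$q_1\cdots q_{i-1}\mid u(n),\qquad|u(n)|\ge1/\gamma.$$
For such $n$ and uniformly random $\alpha\in(0,\gamma)$, the event $\|\alpha u(n)\|\le2\rho$ has probability at most $8\rho$. So for some $\alpha$, the strict inequality $\|\alpha u(n)\|>2\rho$ holds for all but at most $8\rho N_i$ of them. It persists under small perturbations of $\alpha$, so we may take $\alpha_i\in(0,\gamma)$ with an arbitrarily large prime denominator. The second condition in \eqref{move} then holds for $k<i$ by divisibility, and for $k>i$ by the choice of $\gamma$ at step $k$.

Let $Q=q_1\cdots q_J$ and consider the $Q$-periodic function
$$\Theta(x)=\sum_{i=1}^Ji\,\mathbf 1_{\|\alpha_ix\|\le\rho}\pmod M.$$
Some level set $\mathcal E=\{x\in\Z:\Theta(x)=\theta\}$ has density at most $\delta$. Call $x$ \emph{good} if every residue class modulo $M$ contains an index $i$ with $\|\alpha_ix\|\le\rho$, and if $\big|\|\alpha_ix\|-\rho\big|>\kappa$ for all $i$. For $x$ uniform modulo $Q$, the points $\alpha_ix$ are independent and uniform on $q_i^{-1}\Z/\Z$. Hence $x$ is good with probability at least
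$$1-M(1-\rho)^{J/M}-6J\kappa\ge1-2\delta.$$

Given a good $x$, choose $i\equiv\Theta(x)-\theta\pmod M$ with $\|\alpha_ix\|\le\rho$. If $n$ satisfies \eqref{move}, then replacing $x$ by $x+u(n)$ removes the $i$-th term of $\Theta$ and leaves the others unchanged. So $x+u(n)\in\mathcal E$ for at least $(1-\delta)N_i$ integers $n\le N_i$.

Take a Rokhlin tower of measure at least $1-\delta$ whose height is a multiple of $Q$ and exceeds $2\delta^{-1}\max_{n\le N_J}|u(n)|$. The lemma holds with $\mathcal N=\{N_1,\dots,N_J\}$ and with $E$ the union of the levels indexed by $\mathcal E$.
\end{proof}

We may assume that $\eta<1$. Apply Lemma \ref{lem:sweep} successively with $N'=k$ and $\delta=\delta_k$ to obtain $E_k$ and $\mathcal N_k$, where
$$\delta_1=\eta/3,\qquad\delta_{k+1}=\delta_k^2/(2|\mathcal N_k|).$$
Starting from $F_0=\emptyset$, let $F_k=F_{k-1}\cup E_k$ for odd $k$ and $F_k=F_{k-1}\setminus E_k$ for even $k$. These sets converge almost everywhere to a set $F$ with $\mu(F)<\eta$ and
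$$\mu(F\triangle F_k)\le\delta_k^2/|\mathcal N_k|.$$
By Markov's inequality, $\max_{N\in\mathcal N_k}A_N\mathbf 1_{F\triangle F_k}\le\delta_k$ outside a set of measure at most $\delta_k$. Therefore, outside a set of measure at most $5\delta_k$,
$$\max_{N\in\mathcal N_k}A_N\mathbf 1_F\ge1-2\delta_k\quad(k\text{ odd}),\qquad\min_{N\in\mathcal N_k}A_N\mathbf 1_F\le2\delta_k\quad(k\text{ even}).$$
Theorem \ref{main2} now follows from the Borel-Cantelli lemma.

\appendix

\section{Proof of Lemma \ref{lem:rec}}\label{app:rec}
Call $t$ \emph{good} if $\|G(t)\|\le\theta$. We argue by induction on $k$.

For $k=1$, write $G(t)=\gamma t+\gamma'$ and $P=P_1$. Two good points differ by some $1\le d\le2L^{C_0}$, and so $\kappa:=\|d\gamma\|\le2\theta$. Some residue class modulo $d$ contains at least $L^{-C_0}P/d$ good points. Along this class, $G$ moves around the circle in steps of length $\kappa$. If $\kappa>0$, it passes through $[-\theta,\theta]$ at most $\kappa P/d+2$ times, and each passage accounts for at most $2\theta/\kappa+1\le4\theta/\kappa$ points. Hence
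$$L^{-C_0}P/d\le4\theta P/d+8\theta/\kappa.$$
Since $4\theta\le L^{-C_0}/2$, this gives $\kappa\le L^{O(1)}\theta/P$, which also holds if $\kappa=0$. Evaluating at one good point, we get $\|d\gamma'\|\le d\theta+P\kappa\le L^{O(1)}\theta$.

For $k>1$, write $G(t)=t_kG_1(t')+G_0(t')$ with $t'=(t_1,\dots,t_{k-1})$. At least $\frac12L^{-C_0}P_1\cdots P_{k-1}$ points $t'$ have at least $\frac12L^{-C_0}P_k$ good extensions. We apply the case $k=1$ to each of them and pigeonhole the denominator. This gives a single $d\le L^{O(1)}$ such that
$$\|dG_1(t')\|\le L^{O(1)}\theta/P_k,\qquad\|dG_0(t')\|\le L^{O(1)}\theta$$
for at least $L^{-O(1)}P_1\cdots P_{k-1}$ points $t'$. The induction hypothesis applies to $dG_1$ and to $dG_0$, and yields integers $d_1$ and $d_0$. Then $dd_0d_1$ has the required property.

\section{Proof of Lemma \ref{lem:dens}}\label{app:dens}
Suppose first that $q=\ell^k$ with $\ell$ prime, and let $k'=\lceil3k/(j-2)\rceil\le k$. The probability that $t_1,\dots,t_j$ occupy at most two classes modulo $\ell^{k'}$ is at most
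$$\ell^{2k'}(2\ell^{-k'})^j\le2^jq^{-3}.$$
Otherwise three of them are distinct modulo $\ell^{k'}$. At the cost of a factor $\binom j3$, we may assume that these are $t_1,t_2,t_3$.

Fix $t_4,\dots,t_j$ and put
$$w_h=\prod_{i>3}(t_i+h),\qquad F(z)=(z+t_1)(z+t_2)(z+t_3).$$
Prescribing $F(h)w_h$ modulo $q$ leaves at most $(w_h,q)$ values for $F(h)$. The values at $-1,0,1$ determine a monic cubic modulo $q$ up to two possibilities. So there are at most $2\prod_h(w_h,q)$ choices for $F$.

Next we count the triples that give the same $F$. Fix one of them, $(t_1,t_2,t_3)$, with entries distinct modulo $\ell^{k'}$. Any entry $t$ of another such triple satisfies
$$(t_1-t)(t_2-t)(t_3-t)\equiv0\pmod{\ell^k}.$$
At most one of the three factors is divisible by $\ell^{k'}$, so one of them has $\ell$-adic valuation at least $k-2(k'-1)$. This leaves at most $3\ell^{2(k'-1)}$ values of $t$, and thus at most $27\ell^{6(k'-1)}\le27q^{18/(j-2)}$ triples.

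Finally we average over $t_4,\dots,t_j$. Since $q$ is a prime power, we have $\prod_h(t+h,q)\le2\max_h(t+h,q)$. Therefore
$$\E\prod_h(w_h,q)\le\Big(\E_{t\bmod q}\prod_h(t+h,q)\Big)^{j-3}\le(6(k+1))^{j-3}.$$
Altogether, the probability in the lemma is at most $\tau(q)^Cq^{-3+18/(j-2)}$, with $C$ depending only on $j$. This bound is multiplicative in $q$, so by the Chinese remainder theorem it holds for every $q$. Since $18/(j-2)<\epsilon$, the divisor bound completes the proof.

\end{document}
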